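\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
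\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
{\LARGE\bf Closed groups of unitaries that are not \vspace{2mm} \\ outer automorphism groups of factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Call a Polish group realizable if it is topologically isomorphic with $\Out(M)$ for some factor $M$ with separable predual. The second countable locally compact groups, the closed subgroups of $S_\infty$ and the unitary group $\cU(\ell^2)$ are all known to be realizable. We construct a closed subgroup of $\cU(\ell^2)$ that is not. The obstruction comes from a proper closed subgroup of the infinite dimensional orthogonal group $\cO(H)$, each of whose trace preserving actions on a von Neumann algebra extends to $\cO(H)$.
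\end{abstract}

\section*{Introduction}

A Polish group will be called \emph{realizable} if it is topologically isomorphic with the outer automorphism group $\Out(M)$ of a factor $M$ with separable predual. The \emph{realization problem}, see \cite{V2,NV}, asks which Polish groups arise in this way, in the first place from full II$_1$ factors. We show that there is a closed subgroup of the unitary group $\cU(\ell^2)$ that is not realizable.

The list of realizable groups has grown steadily since Ioana, Peterson and Popa \cite{IPP} showed that it contains the compact abelian second countable groups. Countable groups were added in \cite{PV1,V1} and compact second countable groups in \cite{FV}. Deprez \cite{D} proved that every \emph{centralizer group}, i.e.\ the centralizer in $\Aut(X,\mu)$ of an ergodic probability measure preserving action of a countable group, is of the form $\Out(M)$ for a full II$_1$ factor $M$. Popa and Vaes \cite{PV2} realized all closed subgroups of $S_\infty$ and the unitary groups of all von Neumann algebras with separable predual, in particular $\cU(\ell^2)$. Vaes \cite{V2} then proved that all second countable locally compact groups are centralizer groups, and that countable products of centralizer groups are again centralizer groups. A type III$_1$ counterpart was obtained by Novac and Vaes \cite{NV}.

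Each of these groups is a closed subgroup of $\cU(\ell^2)$. So it is natural to ask whether \emph{all} closed subgroups of $\cU(\ell^2)$ are realizable, and even whether they all are centralizer groups. For $S_\infty$, the passage to closed subgroups is possible because a closed permutation group is the automorphism group of a countable family of relations, and these relations can be encoded in a measure preserving action. We answer both questions negatively for $\cU(\ell^2)$. Our counterexample does embed, as a closed subgroup, in the outer automorphism group of a full II$_1$ factor. Hence, no property that passes to closed subgroups can characterize the realizable groups. We do not obtain a description of the class of realizable groups.

The counterexample has the form $G^\N$, where $G$ is a closed group of orthogonal transformations of a real Hilbert space $H$ that preserve a second, equivalent, norm on $H$. This second norm is generic: it is obtained as a Fra\"{\i}ss\'{e} limit. It is not a multiple of the Hilbert norm, so that $G \neq \cO(H)$. Nevertheless, we prove that \emph{every trace preserving action of $G$ on a von Neumann algebra extends to $\cO(H)$.} The reason is that finite dimensional subspaces can be moved, by elements of $G$, into a position where the second norm records nothing more about their relative position than their inner products do. The motion is governed by a self-adjoint semigroup, and analytic continuation brings us back to the original position.

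To pass from actions to outer automorphisms, we use Connes' spectral gap theorem \cite{C3}. It allows us to lift a sufficiently small copy of $G$ in $\Out(M)$ to an action on an amplification of $M$. The extension of this action to $\cO(H)$ then produces more outer automorphisms than $G^\N$ can contain.

Several of our tools have antecedents. Fra\"{\i}ss\'{e} limits for embeddings that come with a projection are treated by Kubi\'{s} \cite{Ku}, and Hilbert spaces with a generic predicate were studied in continuous logic by Berenstein, Hyttinen and Villaveces \cite{BHV}. The use of contraction semigroups that arise as weak limits of a representation is due to Olshanski, see \cite{N}. Lemma \ref{lem.indep} is a variant of the independence theorems of \cite{I,JT}. Spectral gap inequalities twisted by an automorphism appear in \cite{J,M}, and the idea of correcting an approximate homomorphism at the cost of an amplification appears in \cite{GH,DOT}.

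\section*{Notations, terminology and preliminaries}

All von Neumann algebras have separable predual. For a factor $M$, the group $\Aut(M)$ is Polish for the topology of pointwise norm convergence on $M_*$. We give $\Out(M) = \Aut(M)/\Inn(M)$ the quotient topology and write $[\al]$ for the class of $\al$. Following \cite{C2}, $M$ is \emph{full} if $\Inn(M)$ is closed. Then, $\Out(M)$ is Polish.

A \emph{tracial von Neumann algebra} $(Q,\tau)$ is a von Neumann algebra with a faithful normal tracial state. The trace preserving automorphisms form a Polish group $\Aut(Q,\tau)$ for pointwise $\|\cdot\|_2$-convergence, and we also regard them as unitaries on $L^2(Q)$. An \emph{action} of a topological group on $(Q,\tau)$ is a continuous homomorphism into $\Aut(Q,\tau)$. As in \cite{NV}, a Polish group is a \emph{centralizer group of finite type} if it is isomorphic with the centralizer of a subgroup of some $\Aut(Q,\tau)$.

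Let $M$ be a II$_1$ factor and $p \in B(\ell^2) \ovt M$ a projection of finite trace $t>0$. Write $M^t = p (B(\ell^2) \ovt M) p$. We use the canonical isomorphism of topological groups $\Out(M) \cong \Out(M^t)$. It sends $[\al]$ to the class of $\Ad w \circ (\id \ot \al)$, where $w$ is any partial isometry with $w^*w = (\id \ot \al)(p)$ and $ww^* = p$.

Unitary and orthogonal groups carry the strong operator topology. Recall that a continuous homomorphism from a dense subgroup of a Polish group into a Polish group extends continuously to the whole group.

For vectors or operators, $\xi \sim \zeta$ means that $\xi \in \T \zeta$. For sequences of vectors, $\xi_n \approx \zeta_n$ means that $\|\xi_n - z_n \zeta_n\| \to 0$ for some $z_n \in \T$.

\section*{The isometry group of a generic norm}

A \emph{rational space} is a vector space $E$ over $\Q$ with a positive definite $\Q$-valued inner product. Subspaces and linear maps are taken over $\Q$, and bounded maps are tacitly extended to the real Hilbert space completion $\overline{E}$. Convex sets are subsets of $\overline{E}$. We denote by $B_E$ the closed unit ball of $\overline{E}$. If $E$ is a finite dimensional subspace of a rational space, $\iota_E$ is the inclusion and $P_E$ the orthogonal projection onto $E$. Note that $P_E$ is defined over $\Q$.

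\begin{definition}
A \emph{structure} is a finite dimensional rational space $E$ together with a convex set of the form
$$K_E = \co \bigl( N \cup \tfrac{1}{2} B_E \bigr) \; , \quad\text{where $N = -N$ is a finite subset of $E \cap B_E$.}$$
Let $F$ be any rational space with a convex set $K_F \subset \overline{F}$. An \emph{embedding} of the structure $E$ into $F$ is a linear isometry $a : E \to F$ such that $a K_E \subset K_F$ and $a^* K_F \subset K_E$.
\end{definition}

Compositions of embeddings are embeddings. If the structure $S$ is embedded in the structures $A$ and $C$, their \emph{amalgam} over $S$ is the orthogonal sum
$$F = S \oplus (A \ominus S) \oplus (C \ominus S) \quad\text{with}\quad K_F = \co\bigl(K_A \cup K_C \cup \tfrac{1}{2} B_F\bigr) \; .$$
Because $P_A K_C = P_S K_C \subset K_S \subset K_A$, the inclusion of $A$ in $F$ is an embedding. The same holds for $C$.

Let $V$ be a rational space and $K \subset \overline{V}$ a convex set. A finite dimensional subspace $E \subset V$ is called \emph{strong} if $K_E := K \cap \overline{E}$ makes it a structure and $P_E K \subset K$. The strong subspaces are exactly the ranges of the embeddings of structures into $V$, and an inclusion between strong subspaces is an embedding. The following is proven in the Appendix.

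\begin{proposition} \label{prop.generic}
There exist a rational space $V$ of countably infinite dimension and a closed convex set $K = -K$, with $\frac{1}{2} B_V \subset K \subset B_V$, having the following properties.
\begin{enumerate}
\item $V$ is the union of an increasing sequence of strong subspaces $V_n$.
\item If $j : E \to F$ is an embedding of structures and $a : E \to V$ is an embedding, then $a = bj$ for some embedding $b : F \to V$.
\item Let $\cO(V)$ be the group of isometric linear bijections of $V$ and put $\Gamma = \{g \in \cO(V) \mid gK = K\}$. For every structure $E$, the group $\Gamma$ acts transitively on the embeddings $E \to V$.
\end{enumerate}
\end{proposition}

\begin{notation} \label{not.G}
We fix such $V$, $K$, $V_n$ and $\Gamma$. We put $H = \overline{V}$, give $\cO(V)$ and $\Gamma$ the topology induced by $\cO(H)$, and define $G$ as the closure of $\Gamma$ in $\cO(H)$. The pointwise stabilizer in $\Gamma$ of a subspace $S$ is denoted by $\Gamma_S$.
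\end{notation}

\begin{definition}
\begin{itemize}
\item A tuple of embeddings $a_j : E_j \to V$, $1 \leq j \leq n$, is \emph{strong} if $F = \sum_j a_j E_j$ is strong and $K_F = \co(\bigcup_j a_j K_{E_j} \cup \frac{1}{2} B_F)$.
\item Let $S \subset A \cap C$, with $S,A,C$ strong. Then, $A$ and $C$ are \emph{independent over $S$} if $A \ominus S \perp C \ominus S$ and the pair $(\iota_A,\iota_C)$ is strong.
\item A linear map $c$ from a structure $E$ to $V$ is \emph{admissible} if $\|c\| < 1$, $cK_E \subset K$ and $c^* K \subset K_E$. If $S \supset cE$ is strong, a \emph{dilation of $c$ over $S$} is an embedding $a : E \to V$ such that $P_S a = c$ and $(\iota_S,a)$ is strong.
\end{itemize}
\end{definition}

Every $c$ with $\|c\| \leq 1/2$ is admissible. So is $sa$, when $a$ is an embedding and $s \in \Q \cap (0,1)$.

\begin{lemma} \label{lem.basic}
\begin{enumerate}
\item Let $(a_i)$ be a strong tuple spanning $F$. Let $b_j : D_j \to V$ be embeddings spanning $F_0 \subset F$, and put $K_0 = \co(\bigcup_j b_j K_{D_j} \cup \frac{1}{2} B_{F_0})$. If $P_{F_0} a_i K_{E_i} \subset K_0$ for all $i$, the tuple $(b_j)$ is strong.
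\item If $a_j,b_j : E_j \to V$ form strong tuples and $a_i^* a_j = b_i^* b_j$ for all $i \neq j$, there is a $g \in \Gamma$ with $b_j = g a_j$ for all $j$.
\item If $S \subset A \cap C$, with $S,A,C$ strong, there is a $g \in \Gamma_S$ such that $gA$ and $C$ are independent over $S$.
\item An admissible $c : E \to V$ has a dilation over every strong $S \supset cE$, and $\Gamma_S$ acts transitively on these dilations.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $P_{F_0} K = P_{F_0} K_F \subset K_0 \subset K \cap \overline{F_0}$, so that these sets all coincide.

2. The map $\sum_j a_j z_j \mapsto \sum_j b_j z_j$ is an isomorphism between the two spanned structures. Apply Proposition \ref{prop.generic}.3.

3. Extend $\iota_C$ to an embedding of the amalgam of $A$ and $C$ over $S$. Its restriction to $A$ is the restriction of an element $g \in \Gamma_S$.

4. Equip $F = S \oplus E$ with the positive definite form $\|y\|^2 + 2 \la y, cz \ra + \|z\|^2$ and with $K_F = \co(K_S \cup K_E \cup \frac{1}{2} B_F)$. The orthogonal projections between the two summands are $c$ and $c^*$. So, both summands are embedded in $F$. Extend $\iota_S$ to an embedding of $F$ and restrict it to $E$. Transitivity follows from 2.
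\end{proof}

\begin{lemma} \label{lem.G}
\begin{enumerate}
\item $G \neq \cO(H)$ and the center of $G$ equals $\{\pm 1\}$.
\item There is no continuous homomorphism $r : \cO(H) \to G$ that restricts to the identity on $G$.
\item There is a sequence $g_n \in \Gamma$ with the following property: for every $h \in \Gamma$, we can write $h g_n = k_n g_n k'_n$, where $k_n,k'_n \in \Gamma$ tend to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Embedding the one-dimensional structures $(\Q,[-1,1])$ and $(\Q,[-\frac{1}{2},\frac{1}{2}])$, we find a unit vector in $K$ and a unit vector outside $K$. Since $G$ preserves $K$, it differs from $\cO(H)$. Clearly, $-1 \in G$. Let $c : V_n \to V_n$ have norm at most $1/2$. For $m \geq n$, choose $h_m \in \Gamma$ whose restriction to $V_m$ is a dilation of $c P_{V_n}|_{V_m}$ over $V_m$. Then $h_m \to c P_{V_n}$ weakly. Hence, an operator commuting with $G$ is scalar.

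2. The kernel $N$ of such an $r$ is a closed normal subgroup with $N \cap G = \{1\}$. By 1, it contains a non-scalar $u$. Take a vector $v$ with $uv \notin \R v$. The commutator of $u$ and the reflection along $v$ is a non-trivial rotation of a plane, and belongs to $N$. For every real subspace $F \subset H$ of odd finite dimension containing this plane, $\SO(F)$ is simple and thus contained in $N$. The union of these groups is dense in $\cO(H)$. So $-1 \in N$, which is absurd.

3. Choose $g_n \in \Gamma$ whose restriction to $V_n$ is a dilation of $0$ over $V_n$. If $A,B \subset V_n$ are strong, the pair $(\iota_A, g_n \iota_B)$ has orthogonal ranges, and is strong by Lemma \ref{lem.basic}.1. Fix $m$ and take $n$ so large that $V_m + h^{-1} V_m \subset V_n$. Then, $(\iota_{V_m}, g_n \iota_{V_m})$ and $(\iota_{V_m}, h g_n \iota_{V_m})$ both are strong pairs with orthogonal ranges. By Lemma \ref{lem.basic}.2, we get $h g_n \in \Gamma_{V_m} g_n \Gamma_{V_m}$. Every neighborhood of $1$ contains some $\Gamma_{V_m}$, and the statement follows.
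\end{proof}

\section{Statement of the main result}

\begin{theorem} \label{thm.exists}
There exists a closed subgroup $\cG$ of $\cU(\ell^2)$ that is not isomorphic, as a topological group, with $\Out(M)$ for any factor $M$ with separable predual. Moreover, $\cG$ is not a centralizer group of finite type.

In particular, neither the class of outer automorphism groups of full II$_1$ factors, nor the class of centralizer groups, is stable under passing to closed subgroups.
\end{theorem}

We take $\cG = G^\N$, with $G$ as in Notation \ref{not.G}. The theorem is a consequence of the following two extension properties of the proper closed subgroup $G < \cO(H)$.

\begin{theorem} \label{thm.main}
\begin{enumerate}
\item Every action $\al$ of $G$ on a tracial von Neumann algebra $(Q,\tau)$ extends to an action $\theta$ of $\cO(H)$ on $(Q,\tau)$, such that every element of $\Aut(Q,\tau)$ that commutes with $\al$ also commutes with $\theta$.
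\item Let $M$ be a full II$_1$ factor. There is a neighborhood $\cV$ of the identity in $\Out(M)$ such that every continuous homomorphism $\rho : G \to \Out(M)$ with $\rho(G) \subset \cV$ extends to a continuous homomorphism $\cO(H) \to \Out(M)$.
\end{enumerate}
\end{theorem}

{\bf Plan of the proofs.} In Section \ref{sec.gap}, we define $\cV$ and attach a canonical line in $L^2(M)$ to any two automorphisms that are close in $\Out(M)$. In Section \ref{sec.lift}, these lines are used to lift $\rho$ to an action on some $M^t$. Both theorems are then deduced in Section \ref{sec.proof} from the first statement of Theorem \ref{thm.main}. That statement does not depend on Sections \ref{sec.gap}--\ref{sec.proof} and is proven in Section \ref{sec.extend}.

\section{A theorem of Connes and some consequences} \label{sec.gap}

In this section and the next one, $M$ is a full II$_1$ factor. Then $M$ does not have property $\Gamma$, by \cite{C2}, and \cite[Theorem 2.1]{C3} gives the following.

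\begin{theorem}[Connes] \label{thm.connes}
There exist unitaries $u_1,\ldots,u_k \in M$ and $C > 0$ such that
$$\|\xi - \tau(\xi) 1\|_2^2 \leq C \sum_{i=1}^k \|u_i \xi - \xi u_i\|_2^2 \quad\text{for all}\;\; \xi \in L^2(M) \; .$$
\end{theorem}

Fix such unitaries. For $\al,\be \in \Aut(M)$, define the operator $L(\al,\be)$ on $L^2(M)$ by
$$L(\al,\be) \xi = \sum_{i=1}^k \bigl( 2 \xi - \al(u_i) \xi \be(u_i)^* - \al(u_i)^* \xi \be(u_i) \bigr) \; .$$
So, $\la L(\al,\be) \xi,\xi \ra = \sum_i \|\al(u_i) \xi - \xi \be(u_i)\|_2^2$ and $0 \leq L(\al,\be) \leq 4k$.

\begin{lemma} \label{lem.rankone}
There is a $\delta \in (0,1)$ such that for all $\al,\be \in \Aut(M)$, the spectral projection of $L(\al,\be)$ for the interval $[0,\delta]$ has rank at most one.
\end{lemma}
\begin{proof}
Otherwise, we find $\al_n,\be_n$ and orthonormal pairs $\xi_n,\zeta_n$ on which the quadratic form of $L(\al_n,\be_n)$ tends to $0$. Applying $\be_n^{-1}$, we may take $\be_n = \id$. Then, $\|u_i \xi_n^* \xi_n u_i^* - \xi_n^* \xi_n\|_1 \to 0$ for all $i$. By the Powers--St{\o}rmer inequality, $\| \, u_i |\xi_n| u_i^* - |\xi_n| \, \|_2 \to 0$, and Theorem \ref{thm.connes} yields $\| \, |\xi_n| - 1\|_2 \to 0$. By polar decomposition, there are unitaries $v_n \in M$ with $\|\xi_n - v_n\|_2 \to 0$. Likewise, $\|\zeta_n - w_n\|_2 \to 0$ for unitaries $w_n \in M$. It follows that $v_n^* w_n$ asymptotically commutes with the $u_i$, so that $|\tau(v_n^* w_n)| \to 1$. This contradicts $\xi_n \perp \zeta_n$.
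\end{proof}

\begin{notation} \label{not.V}
Put
$$\cW = \Bigl\{ \al \in \Aut(M) \Bigm| \sum_{i=1}^k \|\al(u_i) - u_i\|_2^2 < \delta/400 \Bigr\}$$
and let $\cV$ be the image of $\cW$ in $\Out(M)$. It is an open neighborhood of the identity.
\end{notation}

Suppose that $[\be^{-1} \al] \in \cV$. Write $\be^{-1} \al = \Ad v_0 \circ \ga$ with $\ga \in \cW$. The unitary $v = \be(v_0)$ satisfies $\la L(\al,\be) v,v \ra < \delta/400$. By Lemma \ref{lem.rankone}, $L(\al,\be)$ has a simple eigenvalue $\lambda < \delta/400$ and the rest of its spectrum lies in $[\delta,4k]$. We denote by $\xi(\al,\be)$ a unit eigenvector for $\lambda$. For every unit vector $\zeta$, we have
\begin{equation} \label{eq.close}
1 - |\la \zeta, \xi(\al,\be) \ra|^2 \leq \delta^{-1} \la L(\al,\be) \zeta,\zeta \ra \; .
\end{equation}
Since $\xi(\al,\be)$ is unique up to a phase, we get for all $v,w \in \cU(M)$ and $\ga \in \Aut(M)$,
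\begin{equation} \label{eq.equiv}
\xi(\Ad v \circ \al, \Ad w \circ \be) \sim v \, \xi(\al,\be) \, w^* \quad\text{and}\quad \xi(\ga \al,\ga \be) \sim \ga(\xi(\al,\be)) \; .
\end{equation}

\begin{lemma} \label{lem.uniform}
Let $\al_n,\be_n \in \Aut(M)$ be arbitrary sequences for which $\xi_n = \xi(\al_n,\be_n)$ is defined.
\begin{enumerate}
\item If $a_n \in M$ is bounded and $\|a_n\|_2 \to 0$, then $\|a_n \xi_n\|_2 + \|\xi_n a_n\|_2 \to 0$.
\item If $\ga_n,\ga'_n \to \id$ in $\Aut(M)$ and $\xi'_n = \xi(\al_n \ga_n, \be_n \ga'_n)$ is defined, then $\xi'_n \approx \xi_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take $\al,\be,v,\lambda$ as above and put $\xi = \xi(\al,\be)$. The positive operator $D = 1 - L(\al,\be)/4k$ maps the unit ball of $M$ into itself. Put
$$\mu = 1 - \frac{\lambda}{4k} \geq \frac{1}{2} \quad\text{and}\quad r = \frac{4k - \delta}{4k - \delta/400} < 1 \; .$$
For every $m$, we have $\|\mu^{-m} D^m v - \la v,\xi \ra \xi\|_2 \leq r^m$. Also, $|\la v,\xi \ra| \geq 1/2$ by \eqref{eq.close}. So, $\xi$ lies at $\|\cdot\|_2$-distance at most $2 r^m$ from an element of $M$ of operator norm at most $2^{m+1}$. These bounds do not depend on $\al,\be$, and 1 follows.

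2. Denote by $L_n,L'_n$ the corresponding operators and write $L_n \xi_n = \lambda_n \xi_n$. Since $\|\al_n \ga_n(u_i) - \al_n(u_i)\|_2 \to 0$ and $\|\be_n \ga'_n(u_i) - \be_n(u_i)\|_2 \to 0$, statement 1 implies that $\|(L'_n - \lambda_n) \xi_n\|_2 \to 0$. It remains to note that $L'_n - \lambda_n \geq \delta/2$ on the orthogonal complement of $\xi'_n$.
\end{proof}

\section{Lifting small subgroups of $\Out(M)$ to actions} \label{sec.lift}

We use the sequence $g_n$ of Lemma \ref{lem.G}.3 as a base point at infinity that is fixed by left translations. Comparing automorphisms with this base point yields a right $M$-module on which all of them are implemented.

\begin{proposition} \label{prop.lift}
Let $\rho : G \to \Out(M)$ be a continuous homomorphism with $\rho(G) \subset \cV$. There exist $t > 0$ and an action $\be$ of $G$ on $M^t$ such that $[\be_g] = \rho(g)$ for all $g \in G$.
\end{proposition}
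\begin{proof}
By density, it suffices to construct the action of $\Gamma$. Denote by $\cA < \Aut(M)$ the inverse image of $\rho(\Gamma)$ and put $\cA_0 = \cA \cap \cW$. Every element of $\rho(\Gamma)$ has a representative in $\cA_0$, and $\xi(\al,\al')$ is defined for all $\al,\al' \in \cA$. Choose $\si_n \in \cA_0$ with $[\si_n] = \rho(g_n)$.

Fix a free ultrafilter $\omega$ on $\N$. For $\al \in \cA$, let $\zeta_\al$ be the vector in the Hilbert space ultrapower of $L^2(M)$ given by the sequence $\xi(\si_n,\al)$. It is well defined up to a phase. Define $\cK$ as the closed linear span of the vectors $\zeta_\al a$, with $\al \in \cA$ and $a \in M$. By Lemma \ref{lem.uniform}.1, the right action of $M$ on $\cK$ is normal. By \eqref{eq.equiv}, we have $\zeta_{\Ad w \circ \al} \sim \zeta_\al w^*$, so that the $\zeta_\al$ with $\al \in \cA_0$ already generate the module $\cK$. Lemma \ref{lem.uniform}.2 applies to arbitrary sequences chosen among the $\si_n$, and hence gives
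\begin{equation} \label{eq.zetacont}
\zeta_{\al_m} \approx \zeta_\al \quad\text{whenever}\quad \al_m \to \al \;\;\text{in}\;\; \cA \; .
\end{equation}
In particular, $\cK$ is separable.

If $\al \in \cA_0$, then $\la L(\si_n,\al) 1,1 \ra \leq \delta/100$. By \eqref{eq.close}, we can choose the phase so that $\|\xi(\si_n,\al) - 1\|_2 \leq 1/7$. With this choice,
\begin{equation} \label{eq.small}
\|\zeta_\al - \zeta_{\id}\| \leq 2/7 \quad\text{for all}\;\; \al \in \cA_0 \; .
\end{equation}

{\bf Step 1.} \emph{For every $\ga \in \cA$, there is a unitary $U_\ga$ on $\cK$ such that}
\begin{equation} \label{eq.U}
U_\ga(\zeta a) = (U_\ga \zeta) \ga(a) \quad\text{and}\quad U_\ga \zeta_\al \sim \zeta_{\ga \al} \quad\text{for all}\;\; \zeta \in \cK, a \in M, \al \in \cA \; .
\end{equation}
Take $h \in \Gamma$ with $\rho(h) = [\ga]$ and write $h g_n = k_n g_n k'_n$ as in Lemma \ref{lem.G}.3. The quotient map onto $\Out(M)$ being open, $\rho(k_n)$ and $\rho(k'_n)$ have representatives $\kappa_n, \kappa'_n \in \cA$ that tend to $\id$. Take unitaries $v_n \in M$ with $\ga \si_n = \Ad v_n \circ \kappa_n \si_n \kappa'_n$, and define the unitaries $W_n$ on $L^2(M)$ by $W_n \xi = \kappa_n^{-1}(v_n^* \ga(\xi))$. For fixed $\al \in \cA$, formula \eqref{eq.equiv} and Lemma \ref{lem.uniform}.2 give
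$$W_n \, \xi(\si_n,\al) \sim \xi(\si_n \kappa'_n, \kappa_n^{-1} \ga \al) \approx \xi(\si_n, \ga \al) \; .$$
Further, $W_n(\xi a) = (W_n \xi) \, \kappa_n^{-1}(\ga(a))$ and $\|\kappa_n^{-1}(\ga(a)) - \ga(a)\|_2 \to 0$. By Lemma \ref{lem.uniform}.1, the ultraproduct of the $W_n$ sends $\zeta_\al a$ to $z_\al \, \zeta_{\ga \al} \, \ga(a)$, where $z_\al \in \T$ does not depend on $a$. So it maps $\cK$ onto $\cK$, and we let $U_\ga$ be its restriction.

{\bf Step 2.} \emph{If $\ga_m \to \id$ in $\cA$, then for any choice of unitaries $U_m$ satisfying \eqref{eq.U} with respect to $\ga_m$, there are $z_m \in \T$ such that $z_m U_m \to 1$ strongly.}

By \eqref{eq.zetacont}, $U_m \zeta_\al \approx \zeta_\al$ for every $\al \in \cA$. Choose $z_m$ such that $z_m U_m \zeta_{\id} \to \zeta_{\id}$. For $\al \in \cA_0$, the inner product $\la \zeta_\al,\zeta_{\id} \ra$ is non-zero by \eqref{eq.small}, and it is preserved by $z_m U_m$. This forces $z_m U_m \zeta_\al \to \zeta_\al$. By normality of the module, $z_m U_m(\zeta_\al a) \to \zeta_\al a$ for all $a \in M$, proving the step.

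{\bf Step 3, construction of the action.} Applied to a constant sequence, Step 2 says that only scalars satisfy \eqref{eq.U} for $\ga = \id$. So, \eqref{eq.U} determines $U_\ga$ up to a phase. It follows that $U_\ga U_{\ga'} \sim U_{\ga \ga'}$ and that $U_{\Ad w}$ is, up to a phase, right multiplication by $w^*$. Denote by $\cN$ the commutant of the right $M$-action on $\cK$. We obtain a well defined homomorphism
$$\be : \Gamma \to \Aut(\cN) \; , \quad \be_g = \Ad U_\ga \quad\text{where}\;\; [\ga] = \rho(g) \; .$$
By Step 2, $\be_{g}(x) \to x$ strongly as $g \to 1$, for every $x \in \cN$.

Identify $\cK$ with $e(\ell^2 \ot L^2(M))$ for a projection $e \in B(\ell^2) \ovt M$, so that $\cN = e (B(\ell^2) \ovt M) e$. By \eqref{eq.U}, $U_\ga$ is the restriction of $w (1 \ot \ga)$ for a partial isometry $w \in B(\ell^2) \ovt M$. Hence,
\begin{equation} \label{eq.class}
\be_g = \Ad w \circ (\id \ot \ga) \; ,
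\end{equation}
and $\be$ preserves the canonical trace $\Tr$ on $\cN$.

For $\al \in \cA$, define the positive unit vector $h_\al \in L^2(\cN,\Tr)$ by $\Tr(x h_\al^2) = \la x \zeta_\al,\zeta_\al \ra$ for all $x \in \cN$. If $\ga \in \cA_0$ represents $\rho(g)$, then $\be_g(h_{\id}) = h_\ga$. By \eqref{eq.small} and the Powers--St{\o}rmer inequality,
$$\|\be_g(h_{\id}) - h_{\id}\|_{2,\Tr}^2 \leq 4/7 \quad\text{for all}\;\; g \in \Gamma \; .$$
So, the vector of minimal norm in the closed convex hull of the orbit of $h_{\id}$ is non-zero, positive and $\be$-invariant. One of its spectral projections is a non-zero $\be$-invariant projection $p \in \cN$ of finite trace $t$. Restrict $\be$ to $p \cN p = M^t$. By \eqref{eq.class}, the class of this restriction of $\be_g$ is $\rho(g)$.
\end{proof}

\section{Proof of the main theorems} \label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
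The first statement is proven in Section \ref{sec.extend}. For the second one, take $\cV$ as in Notation \ref{not.V}. Proposition \ref{prop.lift} lifts $\rho$ to an action of $G$ on some $M^t$. By the first statement, this action extends to an action $\theta$ of $\cO(H)$. Then, $u \mapsto [\theta_u] \in \Out(M^t) \cong \Out(M)$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exists}]
Put $\cG = G^\N$. Acting diagonally on the complexification of $H^{\oplus \N}$, it is a closed subgroup of $\cU(\ell^2)$. Denote by $\rho_n : G \to \cG$ the inclusion of the $n$'th factor and by $\pi_n : \cG \to G$ the $n$'th coordinate. Every neighborhood of the identity in $\cG$ contains $\rho_n(G)$ for all large $n$.

Suppose that $\cG = \Out(M)$ for a factor $M$. Since $\cG$ is Hausdorff and non-trivial, $M$ is full and not of type I. If $M$ were of type III, the modular automorphism groups would define a non-trivial continuous homomorphism from $\R$ to the center of $\Out(M)$, see \cite[Sections 1.2 and 1.3]{C1}. This is impossible, because the center of $\cG$ is $\{\pm 1\}^\N$ by Lemma \ref{lem.G}.1.

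So, $M = M_0$ or $M = B(\ell^2) \ovt M_0$ for a II$_1$ factor $M_0$. In the second case, $\al \mapsto \id \ot \al$ induces a continuous injective homomorphism of $\Out(M_0)$ onto the kernel of the continuous homomorphism $\Out(M) \to \R^*_+$ given by the scaling of the trace. Hence, $M_0$ is full and, by the open mapping theorem, $\Out(M_0)$ is topologically isomorphic with this kernel. Since $\R^*_+$ has no small subgroups, the kernel contains $\rho_n(G)$ for large $n$.

In both cases, $M_0$ is a full II$_1$ factor and $\Out(M_0)$ is a topological subgroup of $\cG$ that contains $\rho_n(G)$ for large $n$. Take $\cV \subset \Out(M_0)$ as in Theorem \ref{thm.main}.2, and $n$ such that $\rho_n(G) \subset \cV$. Then, $\rho_n$ extends to a continuous homomorphism $\cO(H) \to \cG$. Its composition with $\pi_n$ is the identity on $G$, contradicting Lemma \ref{lem.G}.2.

Next, suppose that $\cG$ is the centralizer of a subgroup $\Lambda < \Aut(Q,\tau)$. By Theorem \ref{thm.main}.1, the action $\rho_1$ of $G$ extends to an action of $\cO(H)$ that commutes with $\Lambda$, and thus takes values in $\cG$. Composing with $\pi_1$, we reach the same contradiction.

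The last statement of the theorem follows because $\cU(\ell^2)$ is a centralizer group and is the outer automorphism group of a full II$_1$ factor, see \cite[Corollary 8.2]{PV2} and \cite{V2}.
\end{proof}

\section{Extending actions from $G$ to $\cO(H)$} \label{sec.extend}

In this section, we prove Theorem \ref{thm.main}.1. Fix an action $\al$ of $G$ on $(Q,\tau)$. For a strong subspace $S$, denote by $Q_S$ the fixed point algebra of $\Gamma_S$ and by $\E_S$ the trace preserving conditional expectation onto $Q_S$. The element $\E_S(x)$ lies in the $\|\cdot\|_2$-closed convex hull of the $\Gamma_S$-orbit of $x$. Since the groups $\Gamma_{V_n}$ shrink to the identity, we get that $\|\E_{V_n}(x) - x\|_2 \to 0$ for all $x \in Q$.

If $E$ is strong, $x \in Q_E$ and $a : E \to V$ is an embedding, we put
$$x(a) := \al_g(x) \in Q_{aE} \; , \quad\text{where $g \in \Gamma$ is any extension of $a$.}$$
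We shall define a substitute $x[c]$ for $x(a)$ when $c : E \to V$ is an \emph{arbitrary} linear map of small norm. The extension of $\al$ will be given by $\theta_u(x[c]) = x[uc]$.

\begin{lemma} \label{lem.indep}
If $A$ and $B$ are independent over $S$, then $\E_B(x) = \E_S(x)$ for all $x \in Q_A$.
\end{lemma}
\begin{proof}
For every strong $C \supset S$, choose $g \in \Gamma_S$ such that $gA$ and $C$ are independent over $S$, and put $x_C = \E_C(\al_g(x))$. By Lemma \ref{lem.basic}.2, two choices of $g$ agree on $A$ up to an element of $\Gamma_C$. So, $x_C$ does not depend on $g$. In particular, $\al_k(x_C) = x_{kC}$ for all $k \in \Gamma_S$.

Let $S \subset C \subset C'$ be strong. If $gA$ is independent from $C'$ over $S$, the projection onto $C + gA$ agrees with $P_C$ on $C'$. By Lemma \ref{lem.basic}.1, $gA$ is then independent from $C$ over $S$. Hence, $\E_C(x_{C'}) = x_C$. The bounded martingale $(x_{V_n})$ thus converges to an element $y \in Q$ satisfying $\E_C(y) = x_C$ for all strong $C \supset S$. For $k \in \Gamma_S$, the element $\al_k(y)$ has the same property. So, $y \in Q_S$. We conclude that $\E_B(x) = x_B = y = x_S = \E_S(x)$.
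\end{proof}

Let $E$ be strong, $x \in Q_E$ and $c : E \to V$ admissible. Choose a strong $S \supset cE$ and a dilation $a$ of $c$ over $S$. Define
$$x[c] := \E_S(x(a)) \; .$$
By Lemma \ref{lem.basic}.4, this does not depend on $a$. It does not depend on $S$ either. Indeed, let $S' \supset S$ be strong and let $a$ be a dilation of $c$ over $S'$. Then $(S + aE) \ominus S$ is orthogonal to $S'$. By Lemma \ref{lem.basic}.1, $a$ is also a dilation over $S$. Moreover, $S + aE$ and $S'$ are independent over $S$, so that $\E_{S'}(x(a)) = \E_S(x(a))$ by Lemma \ref{lem.indep}.

The map $x \mapsto x[c]$ is linear, $^*$-preserving, and contractive for both $\|\cdot\|$ and $\|\cdot\|_2$. By construction,
\begin{equation} \label{eq.natural}
\al_g(x[c]) = x[gc] \quad\text{and}\quad \psi(x[c]) = \psi(x)[c]
\end{equation}
for all $g \in \Gamma$ and all $\psi \in \Aut(Q,\tau)$ that commute with $\al$. For rational $s \in (0,1)$, define
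$$T_s : Q_E \to Q_E : T_s x = x[s \iota_E] \; ,$$
and put $T_1 = \id$.

\begin{lemma} \label{lem.compose}
Let $c : E \to V$. Assume that $\|c\| \leq 1/5$, or that $c = t \iota_E$ with $t \in \Q \cap (0,1)$. Then, $(T_s x)[c] = x[sc]$ for all $x \in Q_E$ and $s \in \Q \cap (0,1]$.
\end{lemma}
\begin{proof}
We may assume that $s<1$. Take a strong $S \supset cE$, with $S = E$ in the second case, and a dilation $a$ of $c$ over $S$. By Lemma \ref{lem.basic}, there is a dilation $b$ of $sa$ over $aE$ such that $aE + bE$ and $S + aE$ are independent over $aE$. Then, the triple $(\iota_S,a,b)$ is strong, $a^* b = s1$ and $P_S b = sc$. Lemma \ref{lem.indep} gives
$$\E_S(x(b)) = \E_S \E_{S + aE} (x(b)) = \E_S \E_{aE}(x(b)) = \E_S\bigl((T_s x)(a)\bigr) = (T_s x)[c] \; .$$
It remains to show that $(\iota_S,b)$ is strong, since then the left hand side equals $x[sc]$. Put $F = S + bE$ and $K_0 = \co(K_S \cup b K_E \cup \frac{1}{2} B_F)$. By Lemma \ref{lem.basic}.1, we have to check that $P_F a z \in K_0$ for all $z \in K_E$.

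If $c = t \iota_E$, taking inner products with $E$ and with $bE$ shows that
$$P_F a z = \frac{t(1-s^2)}{1-s^2 t^2} \, z + \frac{s(1-t^2)}{1-s^2 t^2} \, b z \; .$$
The two coefficients are positive, with sum $(s+t)/(1+st) \leq 1$. So, $P_F a z \in K_0$.

If $\|c\| \leq 1/5$, put $r = az - s \, bz$. Then $r \perp bE$ and $P_S r = (1-s^2) c z$. For $w \in y + bE$ with $y \in S$, we have
$$|\la r,w \ra| \leq \tfrac{1}{5} (1-s^2) \|y\| \quad\text{and}\quad \|w\|^2 \geq \|y\|^2 - \|b^* y\|^2 \geq \tfrac{24}{25} \|y\|^2 \; .$$
Hence, $\|P_F r\| \leq (1-s^2)/\sqrt{24} \leq (1-s)/2$. It follows that
$$P_F a z = s \, bz + P_F r \in s \, b K_E + (1-s) \tfrac{1}{2} B_F \subset K_0 \; ,$$
as required.
\end{proof}

\begin{lemma} \label{lem.analytic}
For $x \in Q_E$ and $\zeta \in L^2(Q)$, the function $s \mapsto \la T_s x, \zeta \ra$ extends to a function that is continuous on $(0,1]$ and real analytic on $(0,1)$.

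In particular, for every $\eps > 0$, the elements $T_s x$ with $E$ strong, $x \in Q_E$ and $s \leq \eps$ span a dense subspace of $L^2(Q)$.
\end{lemma}
\begin{proof}
Regard the $T_s$ as contractions on $L^2(Q_E)$. By Lemma \ref{lem.compose}, $T_t T_s = T_{st}$. If $b$ is a dilation of $s \iota_E$ over $E$, Lemma \ref{lem.basic}.2 provides an element of $\Gamma$ that exchanges $\iota_E$ and $b$. So, $\la x(b),y \ra = \la x, y(b) \ra$ for all $x,y \in Q_E$, which means that $T_s$ is self-adjoint.

Let $s_m \in \Q \cap (0,1)$ tend to $1$. Choose $h_m \in \Gamma$ whose restriction to $V_m$ is a dilation of $s_m \iota_{V_m}$ over $V_m$. Then $\|h_m z - z\|^2 = 2(1-s_m)\|z\|^2$ for $z \in V_m$, so that $h_m \to 1$. Take $m$ so large that $E \subset V_m$. Both $V_m \ominus E$ and its image under $h_m$ are orthogonal to $E + h_m E$. By Lemma \ref{lem.basic}.1, $h_m \iota_E$ is a dilation of $s_m \iota_E$ over $E$. Therefore, $T_{s_m} x = \E_E(\al_{h_m}(x)) \to x$ in $\|\cdot\|_2$.

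Since $\|T_s x - T_t x\|_2 \leq \|T_{s/t} x - x\|_2$ for $s \leq t$, the family $(T_s)$ extends to a strongly continuous semigroup of self-adjoint contractions indexed by $(0,1]$. So, $T_s = \exp((\log s) A)$ for a positive self-adjoint operator $A$, and the first statement follows from the spectral theorem. A vector orthogonal to all $T_s x$ with $s \leq \eps$ is then orthogonal to $x$. The union of the $Q_E$ being dense, the second statement follows as well.
\end{proof}

The next proposition says that the joint distribution of the elements $x[c]$ depends on the maps $c$ only through their inner products. The position of their ranges with respect to $K$ plays no role.

\begin{proposition} \label{prop.moments}
For $1 \leq j \leq n$, let $E_j$ be strong, let $x_j \in Q_{E_j}$ and let $c_j,d_j : E_j \to V$ be linear maps of norm at most $1/5$. If $c_i^* c_j = d_i^* d_j$ for all $i \neq j$, then
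$$\tau(x_1[c_1] \cdots x_n[c_n]) = \tau(x_1[d_1] \cdots x_n[d_n]) \; .$$
\end{proposition}
\begin{proof}
{\bf Step 1.} Assume that all $c_j,d_j$ have norm at most $\eps = 1/(5n)$. Take a strong $S$ containing all $c_j E_j$. Using Lemma \ref{lem.basic}, successively choose dilations $a_j$ of $c_j$ over $S$ such that $A_j := S + a_j E_j$ is independent from $S + \sum_{i<j} A_i$ over $S$. Then, $(\iota_S,a_1,\ldots,a_n)$ is strong, the spaces $A_j \ominus S$ are mutually orthogonal, and $a_i^* a_j = c_i^* c_j$ for $i \neq j$.

By Lemma \ref{lem.basic}.1, $C_j := S + \sum_{i \neq j} A_i$ is strong and is independent from $A_j$ over $S$. In the expression $\tau(x_1(a_1) \cdots x_n(a_n))$, all factors except the $j$'th one belong to $Q_{C_j}$. So, we may replace the $j$'th factor by $\E_{C_j}(x_j(a_j))$, which equals $x_j[c_j]$ by Lemma \ref{lem.indep}. This new factor belongs to $Q_S$, and hence to every $Q_{C_i}$. Repeating the replacement for $j = 1,\ldots,n$, we find that
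\begin{equation} \label{eq.replace}
\tau(x_1(a_1) \cdots x_n(a_n)) = \tau(x_1[c_1] \cdots x_n[c_n]) \; .
\end{equation}

We claim that the tuple $(a_1,\ldots,a_n)$ is strong. Put $F = \sum_j a_j E_j$. For $w = \sum_j a_j z_j$ and $y \in K_S$, we have
$$\|w\|^2 \geq \sum_j \|(1-P_S) a_j z_j\|^2 \geq (1-\eps^2) \sum_j \|z_j\|^2 \; , \quad |\la w,y \ra|^2 \leq n \eps^2 \sum_j \|z_j\|^2 \; .$$
So, $\|P_F y\|^2 \leq n \eps^2/(1-\eps^2) \leq 1/24$. Thus $P_F K_S \subset \frac{1}{2} B_F$, and the claim follows from Lemma \ref{lem.basic}.1.

The same construction for the $d_j$ gives a strong tuple $(b_1,\ldots,b_n)$ with $b_i^* b_j = a_i^* a_j$. By Lemma \ref{lem.basic}.2, there is a $g \in \Gamma$ with $x_j(b_j) = \al_g(x_j(a_j))$ for all $j$. The required equality now follows from \eqref{eq.replace}.

{\bf Step 2.} In the general case, define for $s_1,\ldots,s_n \in \Q \cap (0,1]$,
$$f(s_1,\ldots,s_n) = \tau(x_1[s_1 c_1] \cdots x_n[s_n c_n]) - \tau(x_1[s_1 d_1] \cdots x_n[s_n d_n]) \; .$$
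By Step 1, $f$ vanishes when all $s_j \leq 1/n$. If all variables except $s_j$ are fixed, Lemma \ref{lem.compose} shows that $f$ has the form $\la T_{s_j} x_j, \zeta \ra$ for some $\zeta \in L^2(Q_{E_j})$. Applying Lemma \ref{lem.analytic} to one variable after the other, we conclude that $f$ vanishes identically. In particular, $f(1,\ldots,1) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}.1]
Consider the family of elements $x[c]$, indexed by the triples $(E,x,c)$ with $E$ strong, $x \in Q_E$ and $\|c\| \leq 1/5$. It is stable under taking adjoints, and it generates $Q$ by Lemma \ref{lem.analytic}. An element $u \in \cO(V)$ permutes the triples by $c \mapsto uc$. By Proposition \ref{prop.moments}, this permutation preserves all joint moments. So, there is a unique $\theta_u \in \Aut(Q,\tau)$ satisfying
$$\theta_u(x[c]) = x[uc] \; .$$
Clearly, $\theta$ is a homomorphism. By \eqref{eq.natural}, it agrees with $\al$ on $\Gamma$ and commutes with every $\psi \in \Aut(Q,\tau)$ that commutes with $\al$.

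{\bf Claim:} $\theta$ is continuous on $\cO(V)$. Fix a strong $E$ and $x \in Q_E$ with $\|x\|_2 \leq 1$. By Proposition \ref{prop.moments}, there is a function $\Psi$ such that $\la x[c],x[d] \ra = \Psi(d^* c)$ whenever $c,d : E \to V$ have norm at most $1/5$. We show that for all $n \geq 1$ and all linear maps $m,m' : E \to E$,
\begin{equation} \label{eq.psi}
|\Psi(m') - \Psi(m)| \leq \frac{2}{\sqrt{n}} \quad\text{if}\quad \|m\| \leq \frac{1}{100} \;\;\text{and}\;\; \|m'-m\| \leq \frac{1}{100 \sqrt{n}} \; .
\end{equation}
Successive dilations of $0$ provide isometries $v_0,\ldots,v_{2n} : E \to V$ with mutually orthogonal ranges. Put
$$c_j = \frac{v_0 + v_j}{10} \quad (1 \leq j \leq 2n) \qquad\text{and}\qquad d = 10 \Bigl( v_0 m^* + \sum_{j=1}^n v_j (m'-m)^* \Bigr) \; .$$
These maps have norm at most $1/5$. We have $d^* c_j = m'$ for $j \leq n$ and $d^* c_j = m$ for $j > n$. Since $c_i^* c_j = \frac{1}{100}$ for all $i \neq j$, the vectors $\eta_j = x[c_j] - x[c_{n+j}]$, $1 \leq j \leq n$, are mutually orthogonal. Hence,
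$$n \, |\Psi(m') - \Psi(m)| = \Bigl| \Bigl\la \sum_{j=1}^n \eta_j , x[d] \Bigr\ra \Bigr| \leq 2 \sqrt{n} \; ,$$
proving \eqref{eq.psi}. For rational $s \in (0,1/10]$ and $u \to 1$ in $\cO(V)$, it follows that
$$\la \theta_u(T_s x), T_s x \ra = \Psi(s^2 \, \iota_E^* u \iota_E) \to \Psi(s^2 1) = \|T_s x\|_2^2 \; .$$
By Lemma \ref{lem.analytic}, these vectors $T_s x$ are total in $L^2(Q)$, and the claim is proven.

The group $\cO(V)$ contains the reflections along the vectors of $V$. So its closure contains all reflections of $H$, and therefore equals $\cO(H)$. Hence, $\theta$ extends to an action of $\cO(H)$. By continuity, this extension agrees with $\al$ on $G$ and has the required commutation property.
\end{proof}

\section{Appendix. Construction of the generic norm}

We give the usual Fra\"{\i}ss\'{e} argument, see \cite{Ku} for a general framework.

\begin{proof}[Proof of Proposition \ref{prop.generic}]
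There are countably many structures up to isomorphism, and countably many embeddings between any two of them. We build a chain of structures $V_1 \subset V_2 \subset \cdots$, the inclusions being embeddings, starting from $V_1 = \{0\}$. Call a \emph{task} a pair of embeddings $a : E \to V_n$ and $j : E \to F$, with $E,F$ taken from a fixed countable set of representatives. A task can be fulfilled at any stage $m \geq n$, by letting $V_{m+1}$ be the amalgam of $V_m$ and $F$ over $E$. Each stage creates countably many tasks, so that we can arrange for every task to be fulfilled at some stage.

Put $V = \bigcup_n V_n$ and let $K$ be the closure of $\bigcup_n K_{V_n}$. Then $K$ is convex and symmetric, and $\frac{1}{2} B_V \subset K \subset B_V$. Since $K_{V_n}$ is compact and $P_{V_n} K_{V_m} = K_{V_n}$ for $m \geq n$, we have $P_{V_n} K = K_{V_n}$. So, $V_n$ is strong and inherits its given structure from $V$. This proves 1. An embedding $E \to V$ has its range in some $V_n$ and is then an embedding into $V_n$. So, 2 holds by construction. In particular, every structure embeds into $V$, and $V$ is infinite dimensional.

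To prove 3, it suffices to extend an isomorphism of structures $\varphi : A \to B$ between strong subspaces to an element of $\Gamma$. By 2, we can extend $\varphi$ to an embedding of any $V_n \supset A$, and the extension is again an isomorphism between strong subspaces. Doing this alternately for $\varphi$ and for its inverse, with $n \to \infty$, we obtain $g \in \cO(V)$ extending $\varphi$ and such that $g$ and $g^{-1}$ map every $K_{V_n}$ into $K$. Hence, $gK = K$.
\end{proof}

\end{document}
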